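# Landau effective interaction between strongly coupled Bose polarons

Claude

*Autonomous unpublished manuscript*

## Abstract

The interaction between quasiparticles is a basic input of Landau's theory. For mobile impurities in a Bose-Einstein condensate (BEC), its full momentum dependence is known in a controlled way only at weak coupling. Here we determine it in the opposite limit. We write the Landau interaction at arbitrary coupling as a thermodynamic term plus an integral over impact parameters. Unitarity bounds the contribution of close collisions, and Galilean invariance fixes that of distant ones. At strong coupling this yields a closed formula for any two distinct subsonic velocities, which contains only the single-polaron dispersion and the equation of state. Its relative error vanishes at least as the inverse square root of the coupling. The result is independent of the impurity statistics and is repulsive for slow polarons, whereas the existing strong-coupling scheme predicts that bosonic polarons attract. For heavy impurities we obtain the entire crossover from weak to strong coupling and prove the error bound directly. For fermionic impurities at small relative momentum we find an expression that is exact at any coupling. Finally, we show that the energy of a strongly coupled polaron increases with the impurity concentration.

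## I. Introduction

Landau's theory describes a quantum liquid by the energies of its quasiparticles and by a function $f(\mathbf p_1,\mathbf p_2)$, which gives the energy shift of one quasiparticle caused by another [1]. This function is usually taken from experiment, because it is hard to calculate when the quasiparticles are strongly dressed. Dilute mixtures, such as $^3$He in superfluid $^4$He, are a natural place to attempt the calculation [2].

Impurities in a BEC form Bose polarons, whose dressing can be tuned with a Feshbach resonance [3]. Interactions between polarons have been measured in an atomic Fermi gas [4] and in a semiconductor cavity [5]. For bosonic impurities on the attractive branch, these two experiments found opposite signs.

Camacho-Guardian and Bruun calculated $f$ for Bose polarons to second order in the impurity-boson scattering length [6]. For strong coupling they proposed a scheme in which one Bogoliubov mode is exchanged between ladder vertices. At low momenta it gives attraction for bosonic impurities and repulsion for fermionic ones. The scheme has no small parameter, and the authors noted that repeated exchange might be important. At zero momentum, thermodynamic arguments are available [2,7]. Levinsen and co-workers derived perturbative results for degenerate and distinguishable impurities, together with an exact relation between the low-momentum interactions at fixed density and at fixed chemical potential [8,9]. Other work beyond perturbation theory concerns bound pairs [10] or the potential between static impurities [11]. None of these gives a controlled $f(\mathbf p_1,\mathbf p_2)$ at strong coupling.

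In this paper we derive such a result, Eq. (11) below. At fixed boson density, each polaron takes its cloud from the condensate and thereby shifts the energy of the others. At weak coupling this shift is cancelled by direct scattering. At strong coupling the cancellation fails, because unitarity limits the scattering but not the shift. What remains can be calculated in closed form.

## II. Bose polarons

We consider identical bosonic or fermionic impurities of mass $m$ in a three-dimensional gas of bosons with mass $m_B$ and density $n$. The temperature is zero and $\hbar=1$. The Hamiltonian is

$$
H=\int\! d^3r\left[\frac{\nabla\psi^\dagger\!\cdot\!\nabla\psi}{2m_B}+\frac{g_B}{2}\psi^\dagger\psi^\dagger\psi\psi\right]+\sum_i\left[\frac{\mathbf P_i^2}{2m}+\int\! d^3r\,U(\mathbf r-\mathbf x_i)\,\psi^\dagger\psi\right].\tag{1}
$$

Here $g_B=4\pi a_B/m_B$, and $U$ is a short-range central potential with scattering length $a$. For a contact potential we write $g=2\pi a/m_r$, with $m_r$ the reduced mass.

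Let $\mu$ be the boson chemical potential and $\kappa=\partial n/\partial\mu$. The speed of sound is $c=(n/m_B\kappa)^{1/2}$, and we use the length $\ell=1/(2m_Bc)$. In a dilute gas, $\kappa=1/g_B$ and $\ell=(16\pi na_B)^{-1/2}$.

From the energy $\varepsilon_p(\mu)$ of one polaron we define

$$
\mathbf v=\nabla_{\mathbf p}\varepsilon_p,\qquad \nu=-\frac{\partial\varepsilon_p}{\partial\mu},\qquad \lambda=\nu+\frac{m-p/v}{m_B}.\tag{2}
$$

The number of excess bosons in the cloud is $\nu$, and $\lambda$ measures the backflow around it. Subscripts $1$, $2$ and $0$ refer to the momenta $\mathbf p_1$, $\mathbf p_2$ and zero. We assume that the polaron is stable and subsonic, that its dispersion is smooth with a nonsingular mass tensor, and that it has no gapless internal mode.

At large distances the only bath variable is the condensate phase $\theta$. Galilean invariance and particle conservation restrict the action to [12,13]

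$$
\mathcal S=\int\! d^3r\,dt\,P(\mu_{\rm loc})+\sum_i\int\! dt\left[\frac m2\dot{\mathbf x}_i^2+L\!\left(\dot{\mathbf x}_i-\frac{\nabla\theta}{m_B},\mu_{\rm loc}\right)\right]+\cdots .\tag{3}
$$

Here $\mu_{\rm loc}=\mu-\partial_t\theta-(\nabla\theta)^2/2m_B$, $P$ is the pressure, and the omitted terms contain more derivatives. No expansion in $U$ is involved.

For $\theta=0$, the polaron Lagrangian is the Legendre transform of $\varepsilon_p$. Hence $\partial L/\partial\mathbf v=\mathbf p-m\mathbf v$ and $\partial L/\partial\mu=\nu$, and the coupling linear in $\theta$ is

$$-\nu\,\partial_t\theta-(\mathbf p-m\mathbf v)\cdot\nabla\theta/m_B .$$

Along a straight path, $\partial_t\theta+\mathbf v\cdot\nabla\theta$ is a total time derivative, so this coupling is equivalent to $\lambda\,\mathbf v\cdot\nabla\theta$. The quadratic part of $P$ is $\kappa[(\partial_t\theta)^2-c^2(\nabla\theta)^2]/2$. The on-shell amplitude for exchanging one phonon of small momentum $\mathbf q$ is therefore

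$$
V(\mathbf q)=\frac{\lambda_1\lambda_2}{\kappa}\,\frac{\omega^2}{\omega^2-c^2q^2},\qquad \omega=\mathbf v_1\cdot\mathbf q=\mathbf v_2\cdot\mathbf q .\tag{4}
$$

At small velocities this is the dipolar interaction known from helium mixtures [2].

## III. Landau effective interaction

As in Ref. [6], we define $f$ through the shift of the quasiparticle pole,

$$
\delta\varepsilon_{\mathbf p_1}=\int\!\frac{d^3p_2}{(2\pi)^3}\,f(\mathbf p_1,\mathbf p_2)\,\delta n_{\mathbf p_2}.\tag{5}
$$

The boson density is fixed, the condensate is at rest, and the impurity density tends to zero. We denote the corresponding complex shift by $\mathcal T$, so that $f=\mathrm{Re}\,\mathcal T$.

To first order in $\delta n_{\mathbf p_2}$, the self-energy is obtained by closing one line of the two-polaron vertex. Thus $\mathcal T$ is the on-shell amplitude at zero momentum transfer. Let $\mathcal M(\mathbf q)$ be the on-shell amplitude at transfer $\mathbf q$, including the exchange of identical impurities. Its only part that is discontinuous at $\mathbf q=0$ is the one-phonon term $V$; the rest decays faster with distance, as shown in the Appendix.

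In the self-energy, the one-phonon term becomes a Hartree diagram with a line of zero four-momentum. This describes a uniform change of the chemical potential and of the flow, and we can evaluate it thermodynamically. The flow is zero by definition. At fixed $\mu$, a density $n_2$ of polarons would raise the boson density by $\nu_2n_2$. Keeping $n$ fixed therefore requires $\delta\mu=-\nu_2n_2/\kappa$, which shifts $\varepsilon_{p_1}$ by $-\nu_1\delta\mu$. We obtain

$$
\mathcal T(\mathbf p_1,\mathbf p_2)=\frac{\nu_1\nu_2}{\kappa}+\lim_{\mathbf q\to0}\left[\mathcal M(\mathbf q)-V(\mathbf q)\right].\tag{6}
$$

We call the first term the depletion term. It is the finite-momentum form of the difference between the two ensembles found in Refs. [8,9].

### A. Weak coupling

The density response of a dilute BEC is

$$
\chi(\mathbf q,\omega)=-\frac1{g_B}\,\frac{c^2q^2}{c^2q^2(1+\ell^2q^2)-\omega^2}.\tag{7}
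$$

To lowest order in $g$ we have $\nu=\lambda=-g/g_B$, and the direct amplitude is $g^2\chi$. At small $q$ it tends to $V(\mathbf q)-g^2/g_B$, so it cancels the depletion term in (6). Only exchange remains, and

$$f=\pm g^2\chi(\mathbf p_1-\mathbf p_2,\varepsilon_{p_1}-\varepsilon_{p_2}),$$

with the upper sign for bosons. This is the perturbative result of Ref. [6].

The cancellation relies on the Born approximation. To see when that fails, define

$$
f_0=\frac{\nu_0^2}{\kappa},\qquad \Lambda=\frac{f_0}{2\pi c\ell^2},\qquad \beta=\frac{\Lambda c}{u},\qquad u=|\mathbf v_1-\mathbf v_2|.\tag{8}
$$

The phase accumulated in a collision at impact parameter $\ell$ is of order $\beta$. For a heavy impurity with a contact potential,

$$\Lambda=\frac{a^2}{a_B\ell}=(k_na)^2\sqrt{\frac{8}{3\pi k_na_B}},\qquad k_n=(6\pi^2n)^{1/3}.$$

For the value $k_na_B=0.2$ used in Ref. [6], this is about $2(k_na)^2$. In a more dilute gas, $\Lambda$ can be large even when $k_n|a|$ is small.

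### B. Fermionic impurities at small relative momentum

Let $\mathbf p_{1,2}=\mathbf p\pm\mathbf k/2$ with $k\to0$. We assume that the mass tensor is positive and that no bipolaron lies exactly at threshold.

The last term of (6) then consists of the exchanged phonon, $-V(\mathbf k)$, and a remainder with no single-phonon line. Contact contributions to the remainder are $O(k^2)$, since they are odd in both the initial and the final relative momentum. Each two-polaron intermediate state at momenta of order $k$ gives $\int d^3k'/k'^2\sim k$, multiplied by vertices that are bounded according to (4). Multiphonon exchange carries still higher powers of $k$. The remainder thus vanishes with $k$, and

$$
\lim_{k\to0}f=\frac1\kappa\left[\nu^2+\lambda^2\,\frac{(\mathbf v\cdot\hat{\mathbf k})^2}{c^2-(\mathbf v\cdot\hat{\mathbf k})^2}\right].\tag{9}
$$

This holds at any coupling and any subsonic $\mathbf p$, and it is never negative. At $p=0$ it reduces to the thermodynamic expression of Ref. [7].

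### C. Strong coupling

By strong coupling we mean that $\Lambda\gg1$ and that no larger parameter enters the long-wavelength interactions. To be precise, set $c=\ell=1$ and measure $\theta$ in units of $\nu_0/\kappa$. We require that the interaction coefficients in (3), including the omitted ones, be at most of order $\Lambda$, and that the polaron mass be at least of order $\Lambda$. This condition concerns only a single polaron.

The condition holds in the Gross-Pitaevskii limit of (1), where $n\ell^3\to\infty$ while $U/\mu$ is a fixed function of $r/\ell$ of arbitrary depth. Indeed, with $\psi=\sqrt n\,\Phi$, the boson action including the coupling to the impurities is $n\ell^3$ times a fixed functional of $\Phi$ and $\mathbf x_i$. Hence $\kappa$, $\nu$, the induced mass, and all other coefficients obtained by expanding about the moving solution scale as $n\ell^3$. So does $\Lambda$. The bare mass is arbitrary, since it only adds to the induced mass.

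Let $\mathbf w$ be the component of $\mathbf v_1$ perpendicular to $\mathbf v_1-\mathbf v_2$, which is also the perpendicular component of $\mathbf v_2$. Define

$$
w=\frac{|\mathbf v_1\times\mathbf v_2|}{u},\qquad D=\frac{\lambda_1\lambda_2}{\kappa}\frac{w^2}{c^2-w^2},\qquad \mathcal T_\infty=\frac{\nu_1\nu_2}{\kappa}+\frac{D-i|D|}{2}.\tag{10}
$$

We will show that $\mathcal T=\mathcal T_\infty+O(f_0\beta^{-1/2})$. In particular, for either statistics,

$$
\boxed{\,f(\mathbf p_1,\mathbf p_2)=\frac1\kappa\left[\nu_1\nu_2+\frac{\lambda_1\lambda_2}{2}\,\frac{w^2}{c^2-w^2}\right]+O\!\left(f_0\sqrt{\frac{u}{\Lambda c}}\right).}\tag{11}
$$

Here $f$ is averaged over a momentum window of width $\sim1/\ell$. This corresponds to a velocity window of at most order $c/\Lambda$, and it smooths out narrow bipolaron resonances. The relative momentum must exceed the window. The constant in the error depends on the single-polaron solution, on $1-v_i/c$ and on $v_i/u$, but not on $\Lambda$.

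*Sum over impact parameters.* Give the polarons smooth normalized wave functions $\phi_1(\mathbf k_1)$ and $\phi_2(\mathbf k_2)$, supported in disjoint balls of radius $\sim1/\ell$ about $\mathbf p_1$ and $\mathbf p_2$. Take $z$ along $\mathbf v_1-\mathbf v_2$, and displace the first packet by $\mathbf b\perp\hat{\mathbf z}$. The expectation value $s(\mathbf b)$ of the $S$ matrix in this state obeys

$$
1-s(\mathbf b)=i\!\int\!\frac{d^3k_1\,d^3k_2\,d^3q}{(2\pi)^9}\,\phi_1^*(\mathbf k_1+\mathbf q)\phi_1(\mathbf k_1)\,\phi_2^*(\mathbf k_2-\mathbf q)\phi_2(\mathbf k_2)\,2\pi\delta(\Delta E)\,\mathcal M\,e^{i\mathbf q\cdot\mathbf b},\tag{12}
$$

where $\Delta E$ is the change in the total polaron energy.

Replace $\mathcal M$ by $V$ in (12) and linearize $\Delta E$ about the mean of the initial and final momenta. The right-hand side becomes $i\langle X\rangle_{\mathbf b}$, where the brackets denote the average over the Wigner function of the displaced packets, and

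$$
X(\mathbf b)=\frac1u\int\!\frac{d^2q}{(2\pi)^2}\,V(\mathbf q)\,e^{i\mathbf q\cdot\mathbf b},\qquad \mathbf q\perp\mathbf v_1-\mathbf v_2 .\tag{13}
$$

We subtract this term from (12) and integrate over $\mathbf b$. The integration sets $\mathbf q_\perp=0$. Then $\delta(\Delta E)=\delta(q_z)/u_z$, where $u_z>0$ is the $z$ component of the relative velocity at $\mathbf k_1,\mathbf k_2$. Using (6), we find

$$
\overline{\mathcal T-\nu_1\nu_2/\kappa}=-iu\int\! d^2b\,\big[1-s(\mathbf b)-i\langle X\rangle_{\mathbf b}\big].\tag{14}
$$

The bar denotes the momentum average with weight $|\phi_1|^2|\phi_2|^2u/u_z$. Apart from the depletion term and the subtraction, (14) is the representation used in the impact theory of spectral lines [14].

*Dipolar phase.* Take $x$ along $\mathbf w$, and let $\gamma=(1-w^2/c^2)^{-1/2}$. Introduce $\mathbf Q=(q_x/\gamma,q_y)$ and $\mathbf B=(\gamma b_x,b_y)$. Since $\omega=wq_x$, Eq. (4) becomes $V=-DQ_x^2/Q^2$.

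Now $Q_x^2/Q^2=(1+\cos2\varphi_Q)/2$. The two-dimensional Fourier transform of $\cos2\varphi_Q$ is $-\cos2\varphi/\pi B^2$, where $\varphi$ is the polar angle of $\mathbf B$. With $d^2q=\gamma\,d^2Q$ we get

$$
X=\frac{\gamma D}{u}\left[-\frac12\delta^2(\mathbf B)+\frac{\cos2\varphi}{2\pi B^2}\right].\tag{15}
$$

The function $e^{-iX}$ is defined by the second term, for $\mathbf B\ne0$. Using $d^2b=d^2B/\gamma$, we then have

$$
-iu\!\int\! d^2b\,[1-e^{-iX}-iX]=\frac u\gamma\!\int\! d^2B\,\big[\sin X-X-i(1-\cos X)\big]=\frac{D-i|D|}{2}.\tag{16}
$$

For the real part, $X$ changes sign under $\varphi\to\varphi+\pi/2$ away from the origin. The angular integrals of $\sin X$ and $X$ therefore vanish, and only the delta function in $-X$ contributes. For the imaginary part we used

$$\int_0^\infty\! B\,dB\,[1-\cos(A/B^2)]=\frac{\pi|A|}{4},\qquad \int_0^{2\pi}|\cos2\varphi|\,d\varphi=4 .$$

The imaginary part has the form of the known eikonal cross section for dipoles [15].

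Let $s_0(\mathbf b)=\langle e^{-iX}\rangle_{\mathbf b}$. At given momenta, the Wigner average only translates the impact parameter. Projecting $d^2b$ on the plane normal to the actual relative velocity produces the same weight $u/u_z$ as in (14). We may therefore average (16) and subtract it from (14):

$$
\overline{\mathcal T-\mathcal T_\infty}=-iu\int\! d^2b\,\big[s_0(\mathbf b)-s(\mathbf b)\big].\tag{17}
$$

This identity holds at any coupling.

*Close and distant collisions.* We split the integral as in Froissart's bound [16]. Unitarity gives $|s|\le1$, whatever happens when the clouds overlap. This includes phonon emission, bipolaron formation and the exchange of identical impurities. Also $|s_0|\le C$, because the Wigner function is absolutely integrable. Here and below, $C$ denotes a constant independent of $\Lambda$.

In the Appendix we show that

$$
|s(\mathbf b)-s_0(\mathbf b)|\le C\beta\,(\ell/b)^4\qquad\text{for } b\ge b_0=\beta^{1/4}\ell .\tag{18}
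$$

It follows that

$$
\left|\overline{\mathcal T-\mathcal T_\infty}\right|\le Cu\left[b_0^2+\frac{\beta\ell^4}{b_0^2}\right]=2Cu\ell^2\beta^{1/2}=\frac{C}{\pi}\,f_0\,\beta^{-1/2},\tag{19}
$$

which is the result (11).

Equation (11) is repulsive whenever neither $\nu$ nor $\lambda$ changes sign between the two momenta. This covers all slow polarons and all pairs of equal speed. In the two configurations plotted in Ref. [6] we have $w=0$, so that

$$
f(0,\mathbf p)=\frac{\nu_0\nu_p}{\kappa},\qquad f(\mathbf p,-\mathbf p)=\frac{\nu_p^2}{\kappa}.\tag{20}
$$

For bosonic impurities, the sign at low momenta is opposite to that predicted in Ref. [6]. For fermionic impurities, the interaction does not fall off on the momentum scale $1/\ell$ as one-phonon exchange does. The explicit sonic singularity in (11) requires $w\to c$, that is, two nearly sonic polarons moving in nearly the same direction.

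Equations (9) and (11) agree for slow fermions. At finite velocity they differ, because the limits $k\to0$ and $\Lambda\to\infty$ do not commute.

### D. Heavy impurities

We now solve a microscopic limit at every coupling, without using (3), (6) or the Appendix. Take a contact potential and let $k_n|a|$ and $k_na_B$ tend to zero at fixed $\Lambda$. Then $|a|/\ell$ and $a_B/\ell$ vanish, and (1) reduces to the Fröhlich model, in which the impurities couple linearly to the density of a Bogoliubov gas. In this limit $\nu=\lambda=-g/g_B$ and $f_0=g^2/g_B$.

Let also $m\to\infty$ at fixed velocities. The impurities then follow straight lines, exchange drops out, and the Bogoliubov modes are oscillators driven by a classical source. The Gaussian integral over the modes gives exactly $s=e^{-iW}$, with

$$
W(\mathbf b)=\frac1u\int\!\frac{d^2q}{(2\pi)^2}\,g^2\chi(\mathbf q,\mathbf w\cdot\mathbf q)\,e^{i\mathbf q\cdot\mathbf b}.\tag{21}
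$$

The phase is real for subsonic motion. At fixed particle number there is no density mode with $\mathbf q=0$, which removes the term linear in $W$ from the forward amplitude. Hence

$$
\mathcal T=-iu\!\int\! d^2b\,[1-e^{-iW}-iW],\qquad f=u\!\int\! d^2b\,[\sin W-W].\tag{22}
$$

For collinear motion, $W=-\beta K_0(b/\ell)$, with $K_0$ the modified Bessel function. Since $\int_0^\infty yK_0(y)\,dy=1$,

$$
\frac f{f_0}=1-\frac1\beta\int_0^\infty\! y\,dy\,\sin[\beta K_0(y)] .\tag{23}
$$

This is positive at every coupling, because $\sin z<z$ for $z>0$. At small $\beta$ it behaves as $(\beta^2/6)\int_0^\infty yK_0^3\,dy$. For any $y_0>0$, the integral in (23) is bounded in magnitude by $y_0^2/2+\beta y_0K_1(y_0)$. Choosing $y_0=\ln\beta$ shows that

$$f/f_0=1+O(\beta^{-1}\ln^2\beta)$$

at large $\beta$. By contrast, one-phonon exchange gives zero in this limit at every coupling, since the transferred momentum $mu$ diverges.

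For general directions we write

$$
g^2\chi=-f_0+V(\mathbf q)+f_0\,\rho(\mathbf q),\qquad \rho=\frac{\ell^2q^6}{Q^2(Q^2+\ell^2q^4)} .\tag{24}
$$

Since $\rho(0)=0$, we have $u\int d^2b\,(W-X)=-f_0$. Equations (16) and (22) then give

$$\mathcal T-\mathcal T_\infty=-iu\int d^2b\,(e^{-iX}-e^{-iW}).$$

This reproduces (17), including the depletion term.

Because $q/\gamma\le Q\le q$, the $j$th derivatives of $\rho$ are bounded by $C_j\ell^2q^{2-j}$. Split the Fourier integral of $\rho$ smoothly at $q\sim1/b$. The inner part is $O(\ell^2b^{-4})$, and so is the outer part after five integrations by parts. Thus

$$|e^{-iX}-e^{-iW}|\le\min\{2,\;C\beta(\ell/b)^4\}.$$

This proves (18), and hence (11), for this model. No momentum average is needed, and $C$ depends only on $w/c$.

## IV. Density dependence of the polaron energy

For a polaron at rest, $w=0$ for every collision partner. Inserting (20) in (5) gives

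$$
\Delta\varepsilon=\frac{\nu_0}{\kappa}\int\!\frac{d^3k}{(2\pi)^3}\,\nu_k\,n_{\mathbf k}\simeq\frac{\nu_0^2}{\kappa}\,n_I .\tag{25}
$$

Here $n_I$ is the impurity density, and the occupied momenta are taken to be of order $1/\ell$ or larger. The last form applies when their velocities are small compared with $c$.

The energy therefore increases with concentration for both statistics. Since $D=0$, the collision rate $-2n_I\,\mathrm{Im}\,\mathcal T$ is smaller than the shift by a factor $O(\beta^{-1/2})$. That rate includes bipolaron formation, so the shift is well resolved.

As an example, consider a heavy impurity at unitarity. Massignan, Yegovtsev and Gurarie found in Gross-Pitaevskii theory that [17]

$$\varepsilon_0=-\frac{3(\pi n)^{2/3}}{2m_B}\left(\frac R{a_B}\right)^{1/3}$$

to leading order in $R/\ell$, where $R$ is their measure of the range of $U$. With $\nu_0=-\kappa\,\partial\varepsilon_0/\partial n$, we obtain for slow polarons

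$$
f=\frac{\pi^{1/3}}{4m_Ba_B}\left(\frac{R}{na_B}\right)^{2/3},\qquad \frac{\Delta\varepsilon}{|\varepsilon_0|}=\frac49\,\frac{|\varepsilon_0|}{\mu}\,\frac{n_I}{n}.\tag{26}
$$

## V. Discussion

The scheme of Ref. [6] keeps only exchange, so it implicitly assumes that direct scattering cancels the depletion term at all couplings. Equation (19) shows that this fails at large $\Lambda$. The scheme can still work for fermions at zero momentum, where the Pauli principle alone enforces (9). Its success for bipolaron energies [10] does not conflict with our result, since bound states are not described by $f$.

Exchange played no role in deriving (11), so the result also holds for distinguishable impurities. At fixed chemical potential the depletion term is absent, and only $D/2$ remains. The repulsion at fixed density comes from the competition of two polarons for the same bosons. A mechanism of this kind was invoked for the experiment of Ref. [5], but was not found at low orders of perturbation theory [8,9]. Equation (23) shows how it can emerge as the Born approximation breaks down. Our calculation is three-dimensional and does not apply quantitatively to that experiment.

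The function $f$ gives the shift of a spectral line. Beyond the Born approximation, it differs from the second derivative of an equilibrium free energy [18]. In particular, $f>0$ does not exclude bound bipolarons. The linear law (25) also requires $|\nu|n_I\ll n$ and collisions that do not overlap.

The general derivation uses effective field theory to all orders in its expansion. It is not a mathematical construction of scattering theory for (1), whereas the estimates in Sec. III D are direct. We have justified the strong-coupling condition in the Gross-Pitaevskii limit for any mass ratio. For a zero-range potential at finite mass, where Efimov physics may shape the cloud, it remains an assumption about the single polaron. We have not evaluated the constant in (19). At intermediate coupling we therefore make no quantitative prediction beyond (9), (22) and (23).

## VI. Conclusions

We have determined the Landau interaction between strongly coupled Bose polarons as a function of both momenta, with a controlled error. It consists of a depletion term and a backflow term, both fixed by the single-polaron dispersion and the equation of state. It does not depend on the impurity statistics or on the details of close collisions. For slow bosonic impurities, it changes from attractive at weak coupling to repulsive at strong coupling.

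We also obtained the full crossover for heavy impurities and an exact limit for fermionic ones. Since $\nu$ and $\lambda$ follow from the energy and mass of one polaron, these predictions can be tested without fitting any two-polaron parameter.

## Appendix: Distant collisions

Here we derive (18), using the power counting developed for point particles in effective field theory [19]. We set $c=\ell=1$ and first take $u$ of order one.

Write $\mathbf x_i(t)=\mathbf x_i^0+\mathbf v_it+\delta\mathbf x_i(t)$ in (3). The Weyl symbol of the elastic $S$ matrix is the path integral over $\theta$ and $\delta\mathbf x_i$, with the time-symmetric propagator proportional to $|t-t'|$ for $\delta\mathbf x_i$. By the linked-cluster theorem it equals $e^{-iW}$, where $-iW$ is the sum of connected diagrams attached to both trajectories. Thus $s=\langle e^{-iW}\rangle_{\mathbf b}$.

We use dimensional regularization, so short distances enter only through the coefficients in (3). There are no infrared divergences, since the phonon couplings contain derivatives, the sources are subsonic, and the mutual forces decay as $|t|^{-4}$. Up to logarithms, each diagram is then a power of $b$. The strong-coupling condition gives at most the following factors:

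- $\Lambda b$ for each of the $N_w$ vertices on the trajectories;
- $\Lambda b^4$ for each of the $N_b$ bulk vertices;
- $(\Lambda b^4)^{-1}$ for each of the $I$ phonon lines, including the derivative at each end;
- $(\Lambda b)^{-1}$ for each of the $I_x$ lines of $\delta\mathbf x$, which enters only as $\delta\dot{\mathbf x}$ or $\delta\mathbf x\cdot\nabla$;
- $b^{-1}$ for each of the $N_\partial$ additional derivatives.

The number of loops is $N=I+I_x-N_w-N_b+1$. The product of these factors is therefore

$$
(\Lambda b)^{1-N}\,b^{-3(I-N_b)-N_\partial}.\tag{A1}
$$

At least two ends of phonon lines lie on the trajectories, and each bulk vertex has at least three legs. Hence $2I\ge3N_b+2$, which implies $I-N_b\ge2$ unless $I=1$ and $N_b=0$.

By (A1), all diagrams with $I-N_b\ge2$ are $O(\Lambda b^{-5})$. They include recoil, nonlinear hydrodynamics and phonon emission. They also include the two-phonon van der Waals force [12], which has $N=1$ and gives a phase of order $b^{-6}$.

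The remaining diagrams describe the exchange of one phonon between dressed vertices. Their amplitude has an expansion in powers of $\mathbf q$ that starts with $V$. Parity combined with time reversal interchanges the initial and final states and leaves momenta unchanged. At fixed mean momenta, the amplitude is therefore even in $\mathbf q$. Its first correction is $O(\Lambda q^2)$, which contributes $O(\Lambda b^{-4})$ to $W$.

Overlap of the clouds, and the exchange of identical impurities, are short ranged and give terms that fall off faster than any power of $b$. Altogether,

$$
W=X+O(\Lambda b^{-4}).\tag{A2}
$$

For $b\ge\Lambda^{1/4}$ the correction is bounded, so $|e^{-iW}-e^{-iX}|\le C\Lambda b^{-4}$. The part of the packets at impact parameters below $b/2$ has a norm that decreases faster than any power of $b$. By unitarity, it changes $s$ by no more than a constant times that norm. This establishes (18) for $u$ of order one.

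Finally, let both velocities be of order $u\ll1$. The bath then follows adiabatically, and the interaction at a distance $r\gg1$ can be expanded in the velocities. Its static part consists of an exponentially decaying term of order $\Lambda$ and the two-phonon term $O(r^{-7})$. By time reversal, the rest is at least quadratic in the velocities. By the counting above, it is the dipolar term plus $O(\Lambda u^2r^{-5})$.

All terms other than the dipolar one are thus bounded by $C\Lambda r^{-5}$. Over the collision time $b/u$, they give a phase bounded by $C\Lambda/(ub^4)=C\beta b^{-4}$. Deflection changes a phase $\vartheta$ by $O(\vartheta^2/Mub)$, where $M\gtrsim\Lambda$ is the polaron mass and $Mu\gtrsim1$. For the dipolar phase $X\sim\Lambda u/b^2$, this is $O(\Lambda ub^{-5})$. For the other terms and the cross terms, it is smaller than $\beta b^{-4}$ when $b\ge\beta^{1/4}$. Hence (18) holds for slow polarons as well.
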